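\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}

\title[Exchange paths in products of polymatroids]{Exchange paths in products of polymatroids with the strong exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicklasson proved that the toric ring of a product of polymatroids with the strong exchange property is defined by symmetric exchange relations, and that it is a quotient of a Segre product by linear binomials. We give a short proof of both statements, starting from the definitions. It rests on one shortest path argument, which treats all the factors and both terms of a binomial at the same time.
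\end{abstract}

\maketitle

\section{Polymatroidal bases}
Fix a field $\K$ and variables $x_1,\dots,x_n$, and write $\deg_a f$ for the exponent of $x_a$ in a monomial $f$. By a \emph{basis} we mean a nonempty set of monomials of a common positive degree.

\begin{defi}\label{def:exchange}
For $a\ne b$, the \emph{exchange} $a\to b$ is the replacement of an ordered pair of monomials
\[
(f,g)\quad\text{by}\quad\Big(\frac{x_b}{x_a}f,\ \frac{x_a}{x_b}g\Big).
\]
It is \emph{symmetric} if $\deg_af>\deg_ag$ and $\deg_bf<\deg_bg$. It is an exchange \emph{in $B$} if both pairs consist of elements of $B$. A basis $B$ is \emph{polymatroidal} if, whenever $f,g\in B$ and $\deg_af>\deg_ag$, the pair $(f,g)$ admits a symmetric exchange $a\to b$ in $B$ for some $b$.
\end{defi}

The customary definition of a polymatroidal basis asks only that the first new monomial lie in $B$. The two versions agree by \cite[Theorem 4.1]{HH}. We will not need this, since we verify the version above directly for the bases we consider.

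The \emph{toric ring} $\K[B]$ is the $\K$-algebra generated by $B$, graded so that the elements of $B$ have degree one. The \emph{toric ideal} $\J_B$ is the kernel of the map $\K[y_f : f\in B]\to\K[B]$ given by $y_f\mapsto f$. As this map sends monomials to monomials, $\J_B$ is spanned by the binomials
\begin{equation}\label{eq:binomial}
y_{f_1}\cdots y_{f_d}-y_{g_1}\cdots y_{g_d}\qquad\text{with}\qquad f_1\cdots f_d=g_1\cdots g_d.
\end{equation}
For instance, an exchange in $B$ from $(f,g)$ to $(f',g')$ gives $y_fy_g-y_{f'}y_{g'}\in\J_B$. When the exchange is symmetric, this binomial is a \emph{symmetric exchange relation}. Let $\E_B\subseteq\J_B$ be the ideal that these relations generate.

\begin{conj}[White \cite{W}, Herzog--Hibi \cite{HH}]\label{conj}
If $B$ is polymatroidal, then $\J_B=\E_B$.
\end{conj}

White considered matroids, that is, the squarefree case. Larson \cite{L} recently found a matroid for which the conjecture fails, so the problem now is to determine where it holds. Laso\'n and Micha\l ek \cite{LM} proved it for strongly base orderable matroids, and \cite{E} contains further classes and an account of the known results.

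The first of our two lemmas allows us to use exchanges that are not symmetric. It is \cite[Lemma 1.5]{N}; see also the closing remark of \cite{LM}. We prove it by the detour used in \cite{N}, with a symmetry that halves the number of cases.

\begin{lem}\label{lem:detour}
Let $B$ be polymatroidal. If an exchange in $B$ turns $(f,g)$ into $(f',g')$, then $y_fy_g-y_{f'}y_{g'}\in\E_B$.
\end{lem}
\begin{proof}
Call the exchange $a\to b$. It also turns $(g',f')$ into $(g,f)$, and if $\deg_af\le\deg_ag$ then $\deg_ag'>\deg_af'$. By this symmetry we may assume $\deg_af>\deg_ag$.

If $\deg_bf<\deg_bg$, the exchange is symmetric and we are done. Otherwise $\deg_bf'>\deg_bg'$. Choose a symmetric exchange $a\to c$ in $B$ of the pair $(f,g)$, with result $(f'',g'')$. Since $\deg_cf<\deg_cg$, we have $c\notin\{a,b\}$, and hence $\deg_cf'<\deg_cg'$. So $b\to c$ is a symmetric exchange of $(f',g')$, and its result is also $(f'',g'')$. Thus $y_fy_g\equiv y_{f''}y_{g''}\equiv y_{f'}y_{g'}$ modulo $\E_B$.
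\end{proof}

\section{The strong exchange property}
Herzog and Hibi \cite[Theorem 5.3]{HH} settled Conjecture \ref{conj} for the following bases.

\begin{defi}
A basis $B$ has the \emph{strong exchange property (SEP)} if every symmetric exchange of a pair of elements of $B$ is an exchange in $B$.
\end{defi}

Here too one usually asks only that $\frac{x_b}{x_a}f\in B$. Applying that requirement to the pair $(g,f)$ and the exchange $b\to a$ gives $\frac{x_a}{x_b}g\in B$, so the definitions are the same.

The \emph{product} $B_1\cdots B_s$ of bases consists of all monomials $p_1\cdots p_s$ with $p_j\in B_j$. The \emph{Segre product} of graded $\K$-algebras $R^1,\dots,R^s$ is
\[
R^1\circ\dots\circ R^s=\bigoplus_{d\ge0}R^1_d\otimes_\K\dots\otimes_\K R^s_d.
\]
The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}[Nicklasson {\cite[Theorem 2.5]{N}}]\label{thm:main}
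Suppose that each of the bases $B_1,\dots,B_s$ has the SEP, and put $B=B_1\cdots B_s$. Then
\begin{enumerate}
\item $\J_B=\E_B$;
\item $\K[B]\cong(\K[B_1]\circ\dots\circ\K[B_s])/L$ for an ideal $L$ generated by binomials of degree one.
\end{enumerate}
\end{thm}

Part (2) is due to Conca \cite[Theorem 3.5]{C} when each $B_j$ is a set of variables. The theorem has been applied to bounded powers of edge ideals in \cite{HS}.

The proof in \cite{N} writes monomials as matrices with one column for each $B_j$, and inducts on $s$. It uses the theorem of Herzog and Hibi for $s=1$, the description of bases with the SEP as bases of Veronese type \cite{HHV}, the SEP for their powers, the theorem that products of polymatroidal bases are polymatroidal \cite{CH}, and several lemmas on modifying the matrices. We keep the matrices, but need neither these results nor the induction on $s$. Where \cite{N} makes the column products of two matrices agree, we leave the column products fixed and make the \emph{row} products agree.

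The plan of improving two rows at a time, in both terms of a binomial, comes from Laso\'n and Micha\l ek \cite{LM}, who trace it to a proof of a theorem of Davies and McDiarmid \cite{DM}. Their theorem offers another route to part (1), by attaching a matroid to $B$ and checking that it is strongly base orderable. That route does not keep track of the factors, as part (2) requires.

We work with the factors directly, by means of the next lemma. Its proof is the augmenting path argument familiar from network flows and matroid union \cite{S}. Chains of exchanges are also shortened in \cite[Lemma 3.3]{N}. What is new here is the use made of the lemma in Proposition \ref{prop:rows}.

\begin{lem}\label{lem:path}
Let $(p_1,q_1),\dots,(p_m,q_m)$ be pairs of monomials with $\deg p_j=\deg q_j$. Put $p=p_1\cdots p_m$ and $q=q_1\cdots q_m$, and suppose $\deg_ap>\deg_aq$. Then there is an index $b$ with $\deg_bp<\deg_bq$ such that, by applying at most one symmetric exchange to each pair, we can turn $(p,q)$ into $\big(\frac{x_b}{x_a}p,\frac{x_a}{x_b}q\big)$.
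\end{lem}
\begin{proof}
Let $\delta_j(c)=\deg_cp_j-\deg_cq_j$. On the vertex set $\{1,\dots,n\}$, draw an arrow $c\to c'$ with label $j$ whenever $\delta_j(c)>0>\delta_j(c')$. The arrows with label $j$ are precisely the symmetric exchanges of $(p_j,q_j)$.

Let $S$ be the set of vertices reachable from $a$, including $a$. No arrow leaves $S$, so for each $j$ either $\delta_j\le0$ on $S$ or $\delta_j\ge0$ outside $S$. The values of $\delta_j$ sum to zero, so in both cases $\sum_{c\in S}\delta_j(c)\le0$. Summing over $j$ gives
\[
\sum_{c\in S}(\deg_cp-\deg_cq)\le0.
\]
The term with $c=a$ is positive, so some $b\in S$ has $\deg_bp<\deg_bq$.

Take a shortest path from $a$ to $b$. Its labels are distinct: if an arrow $c\to c'$ and a later arrow $e\to e'$ had the same label, then $c\to e'$ would be an arrow and would shorten the path. Apply each arrow of the path to the pair named by its label. The factors $x_{c'}/x_c$ telescope, so $p$ is multiplied by $x_b/x_a$, and $q$ by $x_a/x_b$.
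\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $B=B_1\cdots B_s$ be as in the theorem. A \emph{table} is a $d\times s$ matrix $F=(f_{ij})$ with $f_{ij}\in B_j$. Its \emph{row products} are the monomials $f_i=f_{i1}\cdots f_{is}\in B$. A \emph{move} is a symmetric exchange of two entries in the same column, taken in either order. By the SEP, a move turns a table into a table. It preserves the product of each column, and it changes two row products by an exchange in $B$, which need not be symmetric.

\begin{prop}\label{prop:rows}
Let $F=(f_{ij})$ and $G=(g_{ij})$ be tables with $f_1\cdots f_d=g_1\cdots g_d$. By applying moves to $F$ and to $G$, we can arrange that $f_i=g_i$ for all $i$.
\end{prop}
\begin{proof}
Put $D_i(c)=\deg_cf_i-\deg_cg_i$ and $\Delta=\sum_{i,c}|D_i(c)|$. It suffices to show that moves can decrease $\Delta$ whenever it is positive.

Since $\sum_iD_i(c)=0$ for every $c$, there are rows $i,k$ and an index $a$ with $D_i(a)>0>D_k(a)$. Consider the $2s$ pairs
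\[
(f_{ij},f_{kj})\quad\text{and}\quad(g_{kj},g_{ij}),\qquad j=1,\dots,s,
\]
where the two rows of $G$ are taken in reverse order. Their products are $p=f_ig_k$ and $q=f_kg_i$, so $\deg_cp-\deg_cq=D_i(c)-D_k(c)$, which is positive for $c=a$. Lemma \ref{lem:path} gives an index $b$ with $D_i(b)<D_k(b)$, and moves in rows $i$ and $k$ of the two tables that multiply $p$ by $x_b/x_a$ and $q$ by $x_a/x_b$. These moves preserve $g_ig_k$, and
\[
\frac{f_i}{g_i}=\frac{p}{g_ig_k},\qquad\frac{f_k}{g_k}=\frac{q}{g_ig_k}.
\]
Hence $D_i(a)$ and $D_k(b)$ drop by one, $D_k(a)$ and $D_i(b)$ rise by one, and no other term of $\Delta$ changes.

The two changes at $a$ lower $\Delta$ by two. Before the moves we had $D_i(b)<D_k(b)$, and so $D_i(b)<0$ or $D_k(b)>0$. Thus one of the changes at $b$ lowers $\Delta$ by one, while the other raises it by at most one. Altogether $\Delta$ decreases by at least two.
\end{proof}

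\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Applying Lemma \ref{lem:path} to pairs $p_j,q_j\in B_j$, $j=1,\dots,s$, and using the SEP, we see that $B$ is polymatroidal. Given a binomial \eqref{eq:binomial}, factor each $f_i$ and each $g_i$ to obtain tables $F$ and $G$. By Lemma \ref{lem:detour}, moves do not change the classes of $y_{f_1}\cdots y_{f_d}$ and $y_{g_1}\cdots y_{g_d}$ modulo $\E_B$. By Proposition \ref{prop:rows}, moves can make these two monomials equal. So the binomial lies in $\E_B$.

(2) Let $T=\K[B_1]\circ\dots\circ\K[B_s]$. Multiplying the tensor factors defines a surjective homomorphism $\mu\colon T\to\K[B]$. Let $L$ be the ideal generated by the binomials of degree one in $\ker\mu$. To a table $F$ attach the element
\[
t(F)=\prod_{i=1}^d(f_{i1}\otimes\dots\otimes f_{is})=\Big(\prod_{i=1}^df_{i1}\Big)\otimes\dots\otimes\Big(\prod_{i=1}^df_{is}\Big)\in T_d.
\]
These elements span $T_d$, and $\mu(t(F))$ is the monomial $f_1\cdots f_d$. Hence $\ker\mu$ is spanned by the differences $t(F)-t(G)$ with $f_1\cdots f_d=g_1\cdots g_d$. Moves preserve column products, so they change neither $t(F)$ nor $t(G)$. By Proposition \ref{prop:rows} we may therefore assume $f_i=g_i$ for all $i$. Then
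\[
f_{i1}\otimes\dots\otimes f_{is}\equiv g_{i1}\otimes\dots\otimes g_{is}\pmod L
\]
for each $i$, and multiplying these congruences gives $t(F)-t(G)\in L$. Thus $\ker\mu=L$.
\end{proof}

\begin{ex}
Take $B_1=\{x_1,x_2,x_3\}$, $B_2=\{x_2,x_3,x_4\}$, and
\[
F=\begin{pmatrix}x_1&x_3\\x_2&x_4\end{pmatrix},\qquad G=\begin{pmatrix}x_3&x_4\\x_1&x_2\end{pmatrix}.
\]
Moves in one table alone cannot make the row products agree. With $i=1$, $k=2$ and $a=1$, the table $F$ supplies the arrows $1\to2$ and $3\to4$, and $G$ supplies $1\to3$ and $2\to4$. The path $1\to2\to4$ uses one move in each table and produces
\[
\begin{pmatrix}x_2&x_3\\x_1&x_4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x_3&x_2\\x_1&x_4\end{pmatrix}.
\]
Now the row products agree, and we read off
\[
t(F)-t(G)=(x_2\otimes x_3-x_3\otimes x_2)(x_1\otimes x_4)\in L.
\]
\end{ex}

\section{Exchange sequences}
The argument never permutes the rows of a table, and its steps are easy to count. It therefore gives an ordered form of Theorem \ref{thm:main}\,(1), with a bound. The ordered statement for strongly base orderable matroids appears in \cite{LM}.

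\begin{cor}
Let $B$ be a product of $s$ bases with the SEP, consisting of monomials of degree $r$. Any two sequences $(f_1,\dots,f_d)$ and $(g_1,\dots,g_d)$ of elements of $B$ with the same product are joined by at most $4drs$ steps, each of which performs or undoes a symmetric exchange in $B$ at two positions.
\end{cor}
\begin{proof}
In the proof of Proposition \ref{prop:rows} we start with $\Delta\le2dr$. Each application of Lemma \ref{lem:path} lowers $\Delta$ by at least two and uses at most $2s$ moves. By the proof of Lemma \ref{lem:detour}, each move changes the row products by at most two steps.
\end{proof}

The moves act on both terms of a binomial and are not guided by a monomial order. So the argument does not address the questions in \cite[Section 5]{N} of whether $\J_B$ has a quadratic Gr\"obner basis and whether $\K[B]$ is Koszul.

\end{document}
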